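\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Closed-orbit theory of the Stark spectrum through the saddle point:\\
A uniform approximation to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed-orbit quantization of hydrogen in an electric field by Bartsch,
Main and Wunner excludes the Stark saddle energy, where infinitely many
bifurcations accumulate. It is also of leading order only, and its accuracy
has been tested numerically rather than proved. We remove these restrictions.
We first write the photo-absorption spectrum exactly in terms of one return
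amplitude, which is obtained by continuing the outgoing wave around the
nucleus. We then expand this amplitude to all orders, uniformly from
arbitrarily weak fields through the saddle into the continuum. For the
resulting closed-orbit sum we prove an error bound that holds for arbitrarily
long orbits. At order $N$ it locates individual lines to $\nu^{-2N-1}$ in the
effective quantum number $\nu$, up to logarithms, whereas the mean line spacing
is of order $\nu^{-1}$. Finally, we reduce the contributions of the orbits in
the bifurcation cascade to a canonical integral over a power of the gamma
function.
\end{abstract}

\section{Introduction}

The photo-absorption spectrum of hydrogen in a static electric field $F$ is the
natural place to ask how accurate closed-orbit theory is. The theory
\cite{Du,Bogomolny} approximates the response function
\begin{equation}
 g(E)=\frac1\pi\,\langle\phi|(H-E-\rmi0)^{-1}|\phi\rangle ,\qquad
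 H=\tfrac12\mathbf p^2-\frac1r+Fz ,
\end{equation}
by a sum over classical orbits that leave the nucleus and come back to it. Here
$\phi=D|i\rangle$ is the dipole operator applied to the initial state, and
$\Im g$ is the absorption spectrum. The Stark system has a downhill and an
uphill orbit on the field axis, and non-axial orbits $(k,l)$ that make $k$
downhill and $l>k$ uphill oscillations. Each of the latter is born from the
downhill orbit and dies on the uphill orbit \cite{Gao94}. The standard
amplitudes diverge at both events.

Building on \cite{Gao97,Shaw}, Bartsch, Main and Wunner \cite{BMW,BMW02}
replaced the divergent terms by a uniform approximation for an isolated
bifurcation and extracted individual lines by harmonic inversion. They later
treated two nearby bifurcations together \cite{BMWsphere}. Both \cite{BMW} and
\cite{BMWsphere} omit the neighbourhood of the saddle energy, where the downhill
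orbit bifurcates infinitely often, and pose its uniformization as an open
problem. There is a second difficulty. Lines are resolved only by orbits as long
as the Heisenberg time, and phase errors grow with the length of an orbit.

Much is known from the separated equations. Leading-order WKB formulae with a
parabolic barrier were given for the spectrum by Harmin \cite{Harmin} and by
Kondratovich and Delos \cite{KD}, and for the resonances by Farrelly and
Reinhardt \cite{Farrelly}. Beims and Alber \cite{Beims} represented recurrences
by integrals over the separation constant, and Kondratovich \emph{et al}
\cite{KDSK} described recurrences due to above-barrier reflection. The order
$N=0$ of our formula is essentially theirs. Higher WKB terms for the Stark
levels appear in \cite{Bekenstein} and, to all orders, in \cite{Ito}. Harmonic
inversion with higher-order terms was introduced in \cite{MWW}. Bifurcation
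cascades in H\'enon--Heiles potentials were studied in
\cite{Brack,Kaidel,Koliesnik}, and the one-dimensional barrier top is understood
rigorously \cite{Ramond,CdV}. To our knowledge, no error bound for the Stark
absorption spectrum at the resolution of single lines has been given.

We use the variables
\begin{equation}
 \nu=(-2E)^{-1/2},\qquad \lambda=F\nu^4=\frac1{4\tilde E^2},
\end{equation}
where $\tilde E=EF^{-1/2}$ is the scaled energy. The saddle is at
$\lambda=1/16$. For every order $N$ we construct a sum $G_{N,K}$ over the orbits
with $k\le K$, and we prove that
\begin{equation}\label{main}
 \left|\int\chi(\nu)\,\bigl(\Im g-G_{N,K}\bigr)\,d\nu\right|
 \le C(\log\nu)^6\,\sup|\chi'|\left(\nu^{-2N-1}+\frac{\log K}K\right)
\end{equation}
for test functions $\chi$ supported in an interval of unit length. The constant
is independent of $K$ and of $\lambda$ in any range $0<\lambda\le\Lambda$. One
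formula thus covers isolated bifurcations, close pairs, the cascade, and the
resonances and continuum above the saddle.

Section~\ref{sec:exact} derives an exact orbit representation of the spectrum.
Section~\ref{sec:orbits} collects the actions of the closed orbits and their
corrections. The uniform approximation is constructed in
section~\ref{sec:uniform}, and \eqref{main} is proved in
section~\ref{sec:spectra}. Section~\ref{sec:cascade} evaluates the contributions
of the individual orbits in the cascade.

\section{The separated equations}\label{sec:exact}

We use atomic units and assume that $\phi$ is axially symmetric, independent of
$F$, and bounded by $C\rme^{-r/r_0}$. We fix $\Lambda\ge1$ and take $\nu$ to be
large. The positive constants $C,c$ may depend on $\Lambda$, $\phi$ and the
order $N$.

In the downhill coordinate $\eta=r-z$ the Schr\"odinger equation separates into
\begin{equation}\label{eta}
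 (\eta f')'+\left(\beta+\tfrac12E\eta+\tfrac14F\eta^2\right)f=0 .
\end{equation}
The equation in the uphill coordinate $\xi=r+z$ follows from
$(\beta,F)\to(1-\beta,-F)$. In the notation of \cite{BMW}, $\beta=c_1/4$. Real
orbits through the nucleus have $0\le\beta\le1$, and $\beta=1$ is the downhill
direction. With $\eta=\nu^2s$ and $y=\sqrt s\,f$ we obtain
\begin{equation}\label{ode}
 y''=\left(\nu^2q-\frac1{4s^2}\right)y,\qquad
 q=\frac14-\frac\beta s-\frac{\lambda s}4 .
\end{equation}
We allow both signs of $\lambda$, so that \eqref{ode} covers both motions.

Let $f_0$ be the entire solution with $f_0(0)=1$. A second solution is
$h-f_0\log s$, where $h$ is entire, $h(0)=0$, and $h$ is real for real
parameters. For $\lambda<0$, let $f_+$ be the solution that decays along the
positive axis. For $\lambda>0$, let it be the solution that decays in the
direction $\arg s=\pi/4$, which is the outgoing wave on the positive axis. Up to
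a factor,
\begin{equation}\label{mdef}
 f_+=(m-\log s)f_0+h ,
\end{equation}
where $m=\infty$ is allowed. If $\lambda>0$, the current
$s\Im(\bar f_+f_+')=\Im m$ is positive. If $\lambda<0$, then $m$ is real and its
poles in $\beta$ are the eigenvalues. The Green's function is
$f_0(\xi_<)f_+(\xi_>)$, so the residue at an eigenvalue is $-\|f_0\|^{-2}$, where
$\|f_0\|^2=\int f_0^2\,d\xi$.

We take the following standard eigenfunction expansion from the literature
\cite{Titchmarsh,LucKoenig,Yusofsani}. Let $1-\beta_n>0$, $n=0,1,\dots$, be the
uphill eigenvalues at energy $E$. The products
$\psi_{nE}=C_nf_0(\eta)f_0(\xi)$, normalized so that their outgoing parts carry
the flux $1/2\pi$, are a complete energy-normalized set of axially symmetric
states. The outgoing part of $f_0(\eta)$ is $f_+/(2\rmi\Im m)$, and the flux
through a paraboloid is $2\pi\int\eta\Im(\bar\psi\,\partial_\eta\psi)\,d\xi$.
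Therefore
\begin{equation}\label{expansion}
 \Im g=\sum_n\sigma_n,\qquad
 \sigma_n=\frac{|M_n|^2\,\Im m}{\pi^2\|f_0\|^2},\qquad
 M_n=\int\phi\,f_0(\eta)f_0(\xi)\,d^3x ,
\end{equation}
where $m$ refers to the downhill and the norm to the uphill equation.

Now put $s_0=1/(2\Lambda)$ and define the \emph{return amplitude}
\begin{equation}\label{Rdef}
 R(\nu,\beta,\lambda)=\frac{f_+(s_0\rme^{\rmi\pi})}{f_+(s_0\rme^{-\rmi\pi})} .
\end{equation}
It compares the two continuations of $f_+$ around the nucleus. For $t=-s$ the
equation reads $(tf_t)_t=\nu^2(\beta+t/4+\lambda t^2/4)f$, so that
$f_0(-s_0)\ge1$ if $\beta\ge0$. Then \eqref{mdef} gives
$R=(m+\mu-\rmi\pi)/(m+\mu+\rmi\pi)$ with a real $\mu$, that is,
\begin{equation}\label{cayley}
 m+\mu=\rmi\pi\,\frac{1+R}{1-R} .
\end{equation}
For the downhill motion this shows that $|R|<1$ and $\Im m=\pi P(R)$, where
\begin{equation}
 P(R)=\frac{1-|R|^2}{|1-R|^2}=\lim_{K\to\infty}P_K(R),\qquad
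 P_K(R)=1+2\Re\sum_{k=1}^KR^k .
\end{equation}
For the uphill motion $R=\rme^{\rmi\theta}$ and $m+\mu=-\pi\cot(\theta/2)$. The
eigenvalues are the solutions of $R=1$, and $\|f_0\|^{-2}=2\pi/\theta_n'$, where
$\theta_n'$ is the derivative of $\theta$ with respect to the uphill separation
constant. For every channel with $\beta_n\ge0$ we thus have
\begin{equation}\label{exact}
 \sigma_n=w_nP(\rho_n),\qquad w_n=\frac{2|M_n|^2}{\theta_n'},\qquad
 \rho_n=R(\nu,\beta_n,\lambda).
\end{equation}

By Poisson's formula, the factor $2\pi/\theta_n'$ and the condition $R=1$ arise
from $\sum_l\rme^{\rmi l\theta}$. Equation~\eqref{exact} is therefore an exact
sum over the repetition numbers $k$ and $l$. Apart from the matrix element, only
$R$ remains to be approximated. For bound states, the corresponding relation
between phase and density at the origin is the extended Fermi--Segr\`e formula
\cite{Froman}.

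\section{Closed orbits and their actions}\label{sec:orbits}

With $\epsilon=16\lambda\beta$, the turning points of \eqref{ode} are
$s_\pm=(1\pm\sqrt{1-\epsilon})/2\lambda$. For $\epsilon<1$ the motion is confined
to $[0,s_-]$. The value $\epsilon=1$ marks the separatrix, and for $\epsilon>1$
the electron escapes.

The formal solutions of \eqref{ode} are $p^{-1/2}\exp(\pm\int p\,ds)$, where
\begin{equation}\label{pseries}
 p=\sum_{j\ge0}\nu^{1-2j}p_j,\qquad p_0=\sqrt q,\qquad
 p^2+p^{1/2}(p^{-1/2})''=\nu^2q-\frac1{4s^2}.
\end{equation}
This determines the $p_j$ uniquely. For $\epsilon<1$ we define the action series
\begin{equation}
 \kappa(\beta,\lambda)=\sum_j\nu^{1-2j}A_j,\qquad
 A_j=\frac\rmi{2\pi}\oint p_j\,ds .
\end{equation}
The contour encircles $[0,s_-]$ anticlockwise, with $p_0>0$ just to the right of
$s_-$. The $A_j$ are analytic, also at $\beta=0$ and at $\lambda=0$. Integration
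by parts gives
$\oint p_1\,ds=\oint(\frac1{48}q''q^{-3/2}-\frac18s^{-2}q^{-1/2})\,ds$. We expand
in powers of $4\beta/s+\lambda s$ and take residues. With
$\alpha_j=(\frac14)_j(\frac34)_j/(j!\,(j+1)!)$, the result is
$A_0=\beta\sum\alpha_j\epsilon^j$ and
$A_1=\frac\lambda{24}\sum(2j+3)(4j+1)\alpha_j\epsilon^j$. In closed form,
\begin{equation}\label{A01}
 A_0=\frac{a(\epsilon)}{16\lambda},\qquad
 A_1=\frac\lambda4\,a'(\epsilon)
     +\frac{\lambda(3\epsilon-2)}{16\,\epsilon(1-\epsilon)}\,a(\epsilon),\qquad
 a(\epsilon)=\epsilon\;{}_2F_1(\tfrac14,\tfrac34;2;\epsilon).
\end{equation}
In general $p_j\,ds$ is an odd elliptic differential whose poles are branch
points. The reduction of elliptic integrals therefore expresses
$\lambda^{1-2j}A_j$ as a combination of $a$ and $a'$. Its coefficients are real
rational functions of $\epsilon$ with poles at most at $0$ and $1$. All
corrections are thus fixed by the classical action and period.

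The downhill and uphill periods in regularized time are proportional to
$a'(\epsilon)$ and $a'(\epsilon_2)$, where $\epsilon_2=\epsilon-16\lambda$. The
closed orbit $(k,l)$ is given by
\begin{equation}\label{closed}
 k\,a'(\epsilon)=l\,a'(\epsilon_2).
\end{equation}
By Euler's integral, $a'={}_2F_1(\frac14,\frac34;1;\epsilon)$ is a positive
superposition of the functions $(1-\epsilon t)^{-1/4}$, $0<t<1$. It is therefore
positive and strictly log-convex. Consequently $a'(\epsilon)/a'(\epsilon_2)$
increases strictly with $\beta$, and \eqref{closed} has at most one solution.

At the separatrix \cite{DLMF},
\begin{equation}\label{sep}
 a(1)=\frac{8\sqrt2}{3\pi},\qquad
 a'(\epsilon)=\frac1{\sqrt2\,\pi}\log\frac{64}{1-\epsilon}+o(1).
\end{equation}
The logarithm produces the cascade. Both $a$ and
$b(\epsilon)=-\sqrt2\,a(1-\epsilon)$ solve
$\epsilon(1-\epsilon)a''=\frac3{16}a$, and by \eqref{sep} the combination
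$a+(b/2\pi)\log(1-\epsilon)$ is analytic for $\epsilon>0$. Let $B_j$ be the
expression for $A_j$ with $a$ replaced by $b$, and put
\begin{equation}
 x=\sum_j\nu^{1-2j}B_j .
\end{equation}
The leading term $\nu B_0$ is the usual barrier parameter. It has the sign of
$\epsilon-1$ and a simple zero at $\epsilon=1$. Finally we define
$\Phi=\sum_j\nu^{1-2j}\Phi_j$ by re-expanding
\begin{equation}\label{Phi}
 \Phi=2\pi\kappa+x\log\frac{|x|}\nu-x+\frac1{24x}+\frac7{2880x^3}+\dots
\end{equation}
in powers of $\nu^{-1}$. The terms added to $2\pi\kappa$ are Stirling's series
for $\arg\Gamma(\frac12+\rmi x)-x\log\nu$. For example,
\[
 \Phi_0=2\pi A_0+B_0\log|B_0|-B_0,\qquad
 \Phi_1=2\pi A_1+B_1\log|B_0|+\frac1{24B_0}.
\]
The terms in $\log(1-\epsilon)$ cancel. Hence $B_j$ and $\Phi_j$ continue to all
$\epsilon>0$, with at most a pole at $\epsilon=1$. We shall see that there is no
pole.

\section{The uniform approximation}\label{sec:uniform}

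From now on $p$, $\kappa$, $x$ and $\Phi$ are truncated after $j=N$. We set
\begin{equation}\label{RAB}
 R_{\rm I}=-\rme^{2\pi\rmi\kappa},\qquad
 R_{\rm II}=-\rme^{\rmi\Phi}\,\nu^{\rmi x}\,\gamma(x),\qquad
 \gamma(x)=\frac{\Gamma(\frac12-\rmi x)\,\rme^{-\pi x/2}}{\sqrt{2\pi}} .
\end{equation}
Note that $|\gamma|^2=(1+\rme^{2\pi x})^{-1}$. For
$\frac14\le\epsilon\le1-\delta$ with a fixed $\delta>0$, Stirling's series and
\eqref{Phi} give $R_{\rm II}/R_{\rm I}=1+O(\nu^{-2N-1})$, also after
differentiation. We define $R^{(N)}=R_{\rm I}$ for $\epsilon\le\frac14$ and
$R^{(N)}=R_{\rm II}$ for $\epsilon\ge\frac12$. In between, we interpolate the
logarithms with a fixed smooth weight. Then $|R^{(N)}|\le1$.

\begin{proposition}
All $B_j$ and $\Phi_j$ are analytic at $\epsilon=1$. Let $\mathcal D$ be a
product of $j\le2$ factors, each of which is $\nu^{-1}\partial_\beta$ or
$\partial_\nu$ at fixed $F$. Uniformly for $0\le\beta\le2$ and
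$0<|\lambda|\le\Lambda$,
\begin{equation}\label{prop}
 \mathcal D\bigl(R-R^{(N)}\bigr)=O\bigl(\nu^{-2N-1}(\log\nu)^{j+1}\bigr).
\end{equation}
For $\lambda<0$ the logarithms can be omitted.
\end{proposition}

\begin{proof}
We first prove the weaker estimate $O(\nu^{-2N+c_1})$, with $c_1$ independent of
$N$, for the difference between $R$ and the relevant one of $R_{\rm I}$ and
$R_{\rm II}$. We do so for complex $\nu$, $\beta$ and $\log|\lambda|$ within the
distance $\nu^{-2}$ of their real values. These displacements change the
exponents on bounded paths by $O(\nu^{-1})$, and the inequalities used on
infinite paths are strict. Paths can therefore be chosen for real parameters.

The waves $p^{-1/2}\exp(\pm\int p)$ solve an equation whose coefficient differs
from that in \eqref{ode} by $\delta V=O(\nu^{-2N})$. Call a path
\emph{progressive} for a wave if the exponential never drops by more than a
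bounded factor along it. Variation of constants gives a Volterra equation whose
kernel is $O(|\delta V/p|)$ on such a path. A solution that starts as the wave
thus stays equal to it, together with its derivative, up to a relative error
$O(\int|\delta V/p|\,|ds|)$ \cite[chapter 6]{Olver}. This error is
$O(\nu^{-2N-1})$ on bounded paths that keep away from $0$ and $s_\pm$. The same
is true on rays, with arc length $t$, on which
\begin{equation}\label{ray}
 |q|\ge c,\qquad |s|\ge c(1+t),\qquad |q^{(j)}|\le C_j|q|(1+t)^{-j}.
\end{equation}
The solutions so constructed are holomorphic in the parameters. Passing around
turning points in this way is Zwaan's method \cite{Zwaan}.

We take the principal root $p_0=\sqrt q$. Since
$\Im q=(\beta|s|^{-2}-\lambda/4)\Im s$, the function $q$ is real off the real
axis only on the circle $|s|=\sqrt\epsilon/2\lambda$, and there
$q=\frac14-\frac12\lambda\Re s$. It follows that
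\begin{equation}\label{horizontal}
 \Re p_0>0\quad\text{for non-real }s,\text{ provided that }\epsilon\le1
 \text{ or }\Re s<1/2\lambda .
\end{equation}
We write $y_+=\sqrt s\,f_+$. The number $\delta$ is fixed in step 3. Steps 1 and
2 hold for every $\delta>0$.

\medskip\noindent\emph{Step 1: $\epsilon\le1-\delta$.}
Put $s_1=s_-+\sqrt\delta/2\Lambda$. We have
$q=(s-s_-)(\lambda s_+-\lambda s)/4s$ and $\lambda(s_+-s_1)\ge\sqrt\delta/2$. For
$\lambda>0$, use the ray $s=s_1+t\rme^{\rmi\pi/4}$. On it
$-3\pi/4<\arg q<\pi/4$, so that $|\arg(p_0\,ds)|<3\pi/8$. For $\lambda<0$, use
the real ray, on which $q>0$. In both cases \eqref{ray} holds, uniformly as
$\lambda\to0$. Hence $y_+$ is the wave $p^{-1/2}\exp(-\int p)$ at $s_1$.

Continue along the two polygons with vertices $s_1$, $s_1-d\pm\rmi d$,
$-s_0+d\pm\rmi d$ and $-s_0$, where $d$ is small and fixed. They are progressive
on the horizontal parts by \eqref{horizontal}, and on the short parts because
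$p_0>0$ at $s_1$ and at $-s_0$. The factor $p^{-1/2}$ has the same value at the
two ends, and $s^{-1/2}$ contributes $-1$ to the quotient \eqref{Rdef}. Thus
\[
 R=-\exp\left(-\oint p\,ds\right)\bigl(1+O(\nu^{-2N-1})\bigr)
  =R_{\rm I}+O(\nu^{-2N-1}).
\]

\noindent\emph{Step 2: $\epsilon\ge1-\delta$.}
Here $\beta$ and $\lambda$ range over a compact set of positive values. Choose a
point $s_L<1/2\lambda$ in the allowed interval next to the nucleus, away from the
turning points. Near $s_L$ we have $p=\pm\rmi\varpi$ for $\pm\Im s>0$, where
$\varpi$ is the local wave number. Let
$e_\pm=\varpi^{-1/2}\exp(\pm\rmi\int_{s_L}^s\varpi)$.

Let $y_\uparrow$ and $y_\downarrow$ be the solutions that vanish with unit
derivative at $s_0\rme^{\rmi\pi}$ and $s_0\rme^{-\rmi\pi}$. In terms of
Wronskians, $R=-W(y_+,y_\uparrow)/W(y_+,y_\downarrow)$. The polygons with
vertices $-s_0$, $-s_0+d\pm\rmi d$, $s_L\pm\rmi d$ and $s_L$ are strictly
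progressive for $\exp(+\int p)$. At $s_L$, the solutions $y_\uparrow$ and
$y_\downarrow$ are therefore equal to $C_\uparrow e_+$ and $C_\downarrow e_-$ up
to relative errors $O(\nu^{-2N-1})$. Here
$C_\uparrow/C_\downarrow=-\rmi\rme^{\rmi\Theta}$, and $\rmi\Theta$ is the
difference of the integrals of $p$ over the two polygons. We call a sum
$\sum_{j\le N}\nu^{1-2j}\Theta_j$ with real-analytic coefficients a
\emph{regular phase}; $\Theta$ is one. If the Cauchy data of $y_+$ at $s_L$ are
proportional to those of $e_++\mathsf r\,e_-$, with $\mathsf r$ bounded, then
\begin{equation}\label{Rr}
 R=-\rmi\rme^{\rmi\Theta}\,\mathsf r+O(\nu^{-2N-1}).
\end{equation}

For a large fixed $s_2$, the ray $s_2+t\rme^{\rmi\pi/4}$ satisfies \eqref{ray},
and $\Re(p_0\,ds)>0$ on it. Thus $y_+$ is the wave moving to the right at $s_2$.
It remains so along the real axis until a turning point is approached. If
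$\epsilon\ge1+\delta$, there is no real turning point and
$\mathsf r=O(\nu^{-2N-1})$. In this case $R_{\rm II}$ is exponentially small,
because $x\ge c\nu$.

\medskip\noindent\emph{Step 3: $|\epsilon-1|\le\delta$.}
We use Weber's equation as a normal form near $s_b=1/2\lambda$. We seek
$t(s)=\sum_{j\le N}\nu^{-2j}t_j(s)$ and $\hat B=\sum_{j\le N}\nu^{-2j}\hat B_j$
such that
\begin{equation}\label{nf}
 \nu^2t'^2\left(\tfrac14t^2+\hat B\right)+\tfrac12\{t,s\}
 =-\nu^2q+\frac1{4s^2}+O(\nu^{-2N}),
\end{equation}
where $\{t,s\}$ is the Schwarzian derivative. At $\epsilon=1$ we have
$-q=\lambda(s-s_b)^2/4s$. The leading order is then solved by $\hat B_0=0$ and an
increasing analytic function $t_0=\hat s$, which we use as a coordinate. In this
coordinate the linearized equation involves the map
\[
 (\delta t,\delta B)\mapsto
 \tfrac12(\hat s^2\,\delta t'+\hat s\,\delta t)+\delta B ,
\]
which sends $\hat s^n$ to $\frac12(n+1)\hat s^{n+1}$. It is an isomorphism if
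power series on a disc of radius $r_1$ are normed by $\sum(n+1)|c_n|r_1^n$ for
$\delta t$ and by $\sum|c_n|r_1^n$ for the image. For small $\delta$, the
implicit function theorem gives $t_0$ and $\hat B_0$ as real-analytic functions
of all variables. The variation of $\hat B_0$ is proportional to
$-q(s_b)=(\epsilon-1)/8$, so $\hat B_0$ has a simple zero. The higher orders of
\eqref{nf} are inhomogeneous linearized equations, which we solve in turn on
slightly smaller discs.

Choose $s_L<s_b<s_R$ in the last disc, and reduce $\delta$ until the turning
points are much closer to $s_b$ than $s_L$ and $s_R$ are. With $Y=t'^{1/2}y$,
$\tau=\sqrt\nu\,t$ and $\hat x=\nu\hat B$, equation \eqref{ode} becomes
\begin{equation}\label{weber}
 Y_{\tau\tau}+\left(\tfrac14\tau^2+\hat x+O(\nu^{-2N-1})\right)Y=0,\qquad
 |\tau|\le C\sqrt\nu .
\end{equation}
Put $U=\tau^2/4+\Re\hat x$. The set $|U|\le1$ has bounded length, and the
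transfer matrices across its components are bounded. Elsewhere, the logarithmic
derivative of $|U||Y|^2+|Y_\tau|^2$ is at most
\[
 |U_\tau/U|+2\sqrt{\max(0,-U)}+O(\nu^{-1})
\]
in modulus. The last term accounts for the remainder in \eqref{weber} and for the
complex displacements. With or without the remainder, the transfer matrix over
any subinterval is thus bounded by an absolute power of $\nu$ times
$C\exp\int\sqrt{\max(0,-U)}\,d\tau$. The exponents are additive, and their total
is $\pi\max(0,-\Re\hat x)$. By Duhamel's formula, dropping the remainder changes
the transfer matrix from $s_R$ to $s_L$ by
\begin{equation}\label{duhamel}
 O\bigl(\nu^{-2N+c_1}\rme^{\pi\max(0,-\Re\hat x)}\bigr).
\end{equation}

Without the remainder, the outgoing solution is
$D_{-1/2+\rmi\hat x}(\rme^{-\rmi\pi/4}\tau)$ \cite{DLMF}. It is proportional to
$\tau^{-1/2+\rmi\hat x}\rme^{\rmi\tau^2/4}$ as $\tau\to+\infty$, and to
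\[
 |\tau|^{-1/2-\rmi\hat x}\rme^{-\rmi\tau^2/4}
 -\rmi\gamma(\hat x)\,|\tau|^{-1/2+\rmi\hat x}\rme^{\rmi\tau^2/4}
\]
as $\tau\to-\infty$. The transmitted fraction of the flux is
$(1+\rme^{-2\pi\hat x})^{-1}$. From right to left this solution therefore grows
by the exponential factor in \eqref{duhamel}, and the relative error is
$O(\nu^{-2N+c_1})$.

From infinity up to $t(s_L)$ and $t(s_R)$, the three Weber waves have WKB
expansions. Their phases are $\pm\frac12\hat x\log\nu$ plus regular phases. By
\eqref{nf} and the uniqueness of \eqref{pseries}, they transform into the WKB
waves of \eqref{ode} to order $N$. Together with \eqref{Rr}, this gives
\begin{equation}\label{Rhat}
 R=-\rme^{\rmi\hat\Phi}\nu^{\rmi\hat x}\gamma(\hat x)+O(\nu^{-2N+c_1})
\end{equation}
with a regular phase $\hat\Phi$.

\medskip\noindent\emph{Step 4: the coefficients.}
Fix $\lambda$ and $\epsilon\in(1-\delta,1)$, and let $\nu\to\infty$. Both step 1
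and \eqref{Rhat} apply. Stirling's series shows that \eqref{Phi} holds for
$\hat\Phi$ and $\hat x$, up to a multiple of $2\pi$ and an error
$O(\nu^{-2N+c_1})$. The multiple is constant by continuity in $\nu$, and it
vanishes because only odd powers of $\nu$ occur. At each order above the error,
the resulting identity consists of functions that are meromorphic at $\epsilon=1$
and of the term $(\hat B_j-B_j)\log(1-\epsilon)$. Hence $\hat B_j=B_j$, and then
$\hat\Phi_j=\Phi_j$. Since $N$ is arbitrary, all $B_j$ and $\Phi_j$ are analytic
at $\epsilon=1$. After increasing $c_1$, we have the weaker estimate.

Finally, apply that estimate at an order $N'\gg N$. By Cauchy's inequality it
survives two differentiations, with a loss of $\nu^4$. It remains to compare
$R^{(N')}$ with $R^{(N)}$. Their series differ by $O(\nu^{-2N-1})$, and the
operators $\mathcal D$ with $j\ge1$ map $\kappa$ (for $\epsilon\le\frac12$), $x$
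and $\Phi$ to bounded functions. The derivative of
$\log[\nu^{\rmi x}\gamma(x)]$ with respect to $x$ is $O(\log\nu)$, and its higher
derivatives are bounded. This proves \eqref{prop}. For $\lambda<0$ only
$R_{\rm I}$ occurs, and no logarithms arise.
\end{proof}

\section{Semiclassical spectra}\label{sec:spectra}

Let $M(\beta)$ be the integral $\int\phi\,f_0(\eta)f_0(\xi)\,d^3x$, with
$f_0(\eta)f_0(\xi)$ replaced by its Taylor polynomial of degree
$\lfloor N/2\rfloor$ in $F$. For $N\le1$ this is the field-free matrix element.
For example, for the $1s$ state and light polarized along the field, the Laplace
transform of the Coulomb functions gives
\[
 M(\beta)=16\sqrt\pi\,(2\beta-1)\,(1-\nu^{-2})^{-3}
 \left(\frac{\nu-1}{\nu+1}\right)^{\nu}.
\]
We define the contribution of the orbit $(k,l)$ and the closed-orbit sum by
\begin{align}
 \Psi_{kl}&=\frac1\pi\int_0^1|M(\beta)|^2\,
   R^{(N)}(\nu,\beta,\lambda)^k\,R^{(N)}(\nu,1-\beta,-\lambda)^l\,d\beta ,
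   \label{Psi}\\
 G_{N,K}&=\sum_{l\in\mathbb Z}\Psi_{0l}
   +2\Re\sum_{k=1}^K\sum_{l\in\mathbb Z}\Psi_{kl}.\label{G}
\end{align}
Away from the separatrix, the leading phase in \eqref{Psi} is the classical
action $2\pi\nu[kA_0(\beta,\lambda)+lA_0(1-\beta,-\lambda)]$. Its stationary
point is the closed orbit \eqref{closed}, and the end points are the two axial
orbits. A bifurcation occurs when the stationary point crosses an end point. The
normal forms of \cite{BMW,BMWsphere} are quadratic models of this phase.

The symmetric sum over $l$ can be done by Poisson's formula. Let $\tilde\beta_n$
solve $\kappa(1-\tilde\beta_n,-\lambda)=n+\frac12$. Then, for almost every $\nu$,
$G_{N,K}=\sum_n\tilde\sigma_n$, where
\begin{equation}\label{sc}
 \tilde\sigma_n=\tilde w_nP_K(\tilde\rho_n),\qquad
 \tilde w_n=\frac{|M(\tilde\beta_n)|^2}
   {\pi\,(\partial_\beta\kappa)(1-\tilde\beta_n,-\lambda)},\qquad
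 \tilde\rho_n=R^{(N)}(\nu,\tilde\beta_n,\lambda)
\end{equation}
if $\tilde\beta_n\ge0$, and $\tilde\sigma_n=0$ otherwise. Only $O(\nu)$ terms are
non-zero. In particular, the infinitely many orbits of the cascade have been
summed.

\begin{theorem}\label{thm1}
Fix $N\ge0$, $\Lambda\ge1$ and $\phi$. There is a constant $C$ with the following
property. Let $\nu_0\ge C$, $0<F(\nu_0+1)^4\le\Lambda$ and $K\ge2$, and let
$\chi$ be a real Lipschitz function that vanishes outside $[\nu_0,\nu_0+1]$. Put
\[
 \Delta=C(\log\nu_0)^6\sup|\chi'|\left(\nu_0^{-2N-1}+\frac{\log K}K\right).
\]
Then, at fixed $F$,
\[
 \left|\int\chi\,(\Im g-G_{N,K})\,d\nu\right|\le\Delta,\qquad
 \left|\int\chi\,(\sigma_n-\tilde\sigma_n)\,d\nu\right|\le\frac\Delta{\nu_0}
 \quad\text{for every }n .
\]
\end{theorem}

The proposition alone does not give this result, because the error in $R^k$ grows
like $k$ and the exact lines can be exponentially narrow. The following lemma
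shows that the errors of different repetitions largely cancel. We write
$\|u\|=\sup|u|+\sup|u'|$.

\begin{lemma}
Let $I$ be an interval of length at most one, and let $L\ge1$. Let
$\rho\in C^2(I)$ satisfy $|\rho|\le1$, $|\rho'|\le L$ and $|\rho''|\le L^2$, and
assume that $\Im(\rho'/\rho)\ge c$ wherever $|\rho|\ge\frac14$. Let $u$ be real
and Lipschitz, and assume that $u=0$ or $|1-\rho|\ge1$ at each end of $I$. Then,
for $K'>K\ge2$,
\begin{equation}\label{tail}
 \left|\int_Iu\,[P_{K'}(\rho)-P_K(\rho)]\right|\le CL^3\|u\|\,\frac{\log K}K .
\end{equation}
If all the functions $\rho^t=(1-t)\rho^0+t\rho^1$, $0\le t\le1$, satisfy these
hypotheses, then
\begin{equation}\label{head}
 \left|\int_Iu\,[P_K(\rho^1)-P_K(\rho^0)]\right|
 \le CL^3\|u\|\,\|\rho^1-\rho^0\|\log K .
\end{equation}
The constant depends only on $c$.
\end{lemma}

\begin{proof}
We first show that the set $|1-\rho|\le d$ has measure at most $CLd$. We may
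assume that $d\le\frac14$. A component of the set $|1-\rho|<\frac12$ that meets
the set $|1-\rho|\le\frac14$ is all of $I$ or has length at least $1/4L$. There
are thus $O(L)$ such components. On each of them $\arg\rho$ increases at a rate
of at least $c$, which proves the claim.

Insert a smooth function $\zeta(|\rho|)$ that is $0$ below $\frac13$ and $1$
above $\frac12$. The terms with $1-\zeta$ are bounded by geometric series. For
the other terms, write
\[
 \sum_{K<k\le K'}\rho^k=\frac\rho{\rho'}\,T',\qquad
 T=\sum_{K<k\le K'}\frac{\rho^k}k ,
\]
and integrate by parts. The derivative of $u\zeta\rho/\rho'$ is $O(L^2\|u\|)$.
Abel summation gives $|T|\le C\log(1+1/(K|1-\rho|))$. The measure estimate then
yields $\int|T|\le CL\log K/K$, and the boundary terms are $O(\|u\|/K)$. This
proves \eqref{tail}.

For \eqref{head}, put $T=\sum_{k=1}^K(\rho^t)^k$. On the support of $\zeta$ we
have $\partial_tT=(\rho^1-\rho^0)\,T'/(\rho^t)'$. Integrate by parts in the same
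way, and use $|T|\le\min(K,2/|1-\rho^t|)$, which gives $\int|T|\le CL\log K$.
Then integrate over $t$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm1}]
In the exact spectrum we may replace $\phi$ by its restriction to $r\le\nu_0$.
This changes the spectral measure, and that of each channel, by an exponentially
small amount in total variation.

\medskip\noindent\emph{Channels with $\beta_n\le0$.}
On the ray $s=s_0+t\rme^{\rmi\pi/4}$, the three terms of
\[
 q=\frac{|\beta|}s+\frac{1-\lambda s_0}4-\frac{\lambda t\,\rme^{\rmi\pi/4}}4
\]
have arguments in $[-3\pi/4,0]$. Hence \eqref{ray} holds and
$\Re(p_0\,ds)\ge c|p_0\,ds|$, uniformly for all $\beta\le0$. It follows that
$\Re(f_+'/f_+)\le-c\nu$ at $s_0$. On $[0,s_0]$ we have
$(sf_0')'\ge\frac18\nu^2sf_0$, so $f_0$ is positive and
$f_0(s)/I_0(\nu s/\sqrt8)$ is increasing. The Wronskian relation
$s(f_0'f_+-f_0f_+')=1$ now gives
\[
 f_0(s_0)^2\,\Im m\le|f_0f_+|(s_0)
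 =\frac1{s_0\,|f_0'/f_0-f_+'/f_+|}\le C .
\]
Thus $f_0^2\,\Im m\le C\rme^{-c\nu}$ for $s\le s_0/2$, which includes the support
of $\phi$. In \eqref{expansion}, apply Schwarz's inequality in $\eta$ and
Bessel's inequality for the orthonormal functions $f_0(\xi)/\|f_0\|$. The sum of
$\sigma_n$ over all these channels is then exponentially small.

\medskip\noindent\emph{Weights.}
Let $|\beta|\le3$, $|E|\le\nu^{-2}$ and $|F|\le(1+r)^{-2}$, all complex.
Iterating the integral form of \eqref{eta} bounds $|f_0(\eta)f_0(\xi)|$ by
$\exp(C\sqrt r+Cr/\nu)$. By Cauchy's inequality, the coefficient of $F^j$ is
bounded by $(1+r)^{2j}$ times the same function, which is integrable against
$\phi$. The Taylor remainder on $r\le\nu_0$ is bounded in the same way. Hence $M$
and its derivatives are bounded, and
\[
 M_n=M(\beta_n)+O(F^{\lfloor N/2\rfloor+1})+O(\rme^{-c\nu})
    =M(\beta_n)+O(\nu^{-2N-2}).
\]
For the uphill motion, $\partial_\beta\kappa\ge c\nu$, and the proposition gives
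$\theta=\pi+2\pi\kappa+O(\nu^{-2N-1})$ with derivatives. The eigenvalues are
positive and $\kappa(0,-\lambda)=O(\nu^{-1})$, so the labels $n$ in \eqref{exact}
and \eqref{sc} agree. Implicit differentiation shows that the first two
$\nu$-derivatives of $\beta_n$ and $\tilde\beta_n$ are $O(\nu^{-1})$, and that
$\|\beta_n-\tilde\beta_n\|=O(\nu^{-2N-2})$. Therefore
\begin{equation}\label{close}
 \|\tilde w_n\|=O(\nu^{-1}),\quad
 w_n-\tilde w_n=O(\nu^{-2N-2}),\quad
 \|\rho_n-\tilde\rho_n\|=O(\nu^{-2N-1}\log^2\nu).
\end{equation}
The bounds on $\rho'$ and $\rho''$ in the lemma hold for both $\rho_n$ and
$\tilde\rho_n$ with $L=C\log\nu$.

\medskip\noindent\emph{Monotonicity of the phase.}
At fixed $F$, equation \eqref{A01} gives to leading order
\[
 \partial_\beta\kappa=\nu\,a'(\epsilon),\qquad
 \partial_\nu\kappa=\beta\;{}_2F_1(\tfrac34,\tfrac54;2;\epsilon).
\]
Both hypergeometric functions are positive for $\epsilon<1$ and at least $1$ for
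$0\le\epsilon<1$. Applied to the uphill motion, this gives
$\tilde\beta_n'\ge c(1-\tilde\beta_n)/\nu-O(\nu^{-3})$. Applied to the downhill
motion with $\epsilon\le1-\delta$, it gives along the channel
\[
 \frac{d\kappa}{d\nu}\ge\tilde\beta_n+c(1-\tilde\beta_n)-O(\nu^{-2})\ge c'>0 .
\]
For $|\epsilon-1|\le\delta$ we have
$d\epsilon/d\nu=4\epsilon/\nu+16\lambda\tilde\beta_n'\ge2/\nu$. If $\delta$ is
small, then $dx/d\nu\ge c$, with $c$ independent of $\delta$. By \eqref{RAB},
\[
 \frac{d\arg\tilde\rho_n}{d\nu}=\frac{d\Phi}{d\nu}
 +\frac{dx}{d\nu}\left[\log\nu-\Re\psi(\tfrac12-\rmi x)\right],
\]
where $\psi$ is the digamma function. The first term is bounded. Since
$|x|\le C\delta\nu$, the bracket is at least $\log(1/C\delta)$. The right-hand
side thus exceeds $1$ for a small fixed $\delta$. For $\epsilon\ge1+\delta$,
$\tilde\rho_n$ is exponentially small. By \eqref{close}, the phase condition of
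the lemma holds for $\tilde\rho_n$, for $\rho_n$ and for their convex
combinations.

\medskip\noindent\emph{Summation.}
Near zero, $\beta_n$ and $\tilde\beta_n$ increase at a rate of at least $c/\nu$.
The part of the window in which both are non-negative is therefore an interval
$I$, and the part in which only one is has length $O(\nu^{-2N-1})$. Near
$\beta=0$ the return amplitude is close to $-1$. The latter part thus contributes
$O(\nu^{-2N-2}\sup|\chi|)$, and the end conditions of the lemma hold on $I$.

By \eqref{tail} with $K=2$ and $K'\to\infty$, we have
$\int_I|\chi|P(\rho_n)\le CL^3\|\chi\|$. We may therefore replace $w_n$ by
$\tilde w_n$ at a cost of $O(\nu^{-2N-2}L^3\|\chi\|)$. Now take
$u=\chi\tilde w_n$, and suppose first that $K\le K_0=\lceil\nu_0^{2N+1}\rceil$.
Use \eqref{tail} to replace $P(\rho_n)$ by $P_K(\rho_n)$, and then \eqref{head}
to replace $\rho_n$ by $\tilde\rho_n$. By \eqref{close}, the total error is at
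most $\Delta/\nu_0$. If $K>K_0$, use this result for $K_0$ and apply \eqref{tail}
to $\tilde\rho_n$. Summing over the $O(\nu_0)$ channels completes the proof.
\end{proof}

To see what the theorem says about single lines, let $\nu_*$ solve
$\kappa(\tilde\beta_n,\lambda)=n_1+\frac12$ with an integer $n_1\ge0$ and
$\epsilon\le1-\delta$. Near $\nu_*$, \eqref{head} allows us to use $R_{\rm I}$,
for which $P_K$ tends to a sum of delta functions. Let $\chi$ equal $1$ for
$|\nu-\nu_*|\le d$ and fall linearly to zero at $|\nu-\nu_*|=2d$, where $d\le c$.
Letting $K\to\infty$, we find
\begin{equation}\label{line}
 \int\chi\,\sigma_n\,d\nu=\left.\frac{\tilde w_n}{d\kappa/d\nu}\right|_{\nu_*}
 +O\left(\frac{\nu^{-2N-2}\log^6\nu}d\right).
\end{equation}
Away from the zeros of $M$ the main term is of order $\nu^{-1}$. A fixed $d$ then
gives the strength of the line with a relative error
$O(\nu^{-2N-1}\log^6\nu)$. The choice $d=\nu^{-2N-1}\log^7\nu$ shows that all but
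a vanishing fraction of this strength lies within $2d$ of $\nu_*$.

There are about $\nu$ lines per unit interval of $\nu$. For $N=0$ the error in
position is thus comparable to the mean spacing, and this is not an artefact of
the proof. From $A_1=\frac18\lambda+\frac{25}{16}\lambda^2\beta+\dots$ and
$a'(\epsilon)/a'(\epsilon_2)=1+3\lambda+\dots$, passing from $N=0$ to $N=1$
shifts a line by
\[
 \delta\nu\simeq-\frac{A_1(\beta,\lambda)
   +A_1(1-\beta,-\lambda)\,a'(\epsilon)/a'(\epsilon_2)}{\nu\,d\kappa/d\nu}
 =-\frac{19\lambda^2}{16\nu}\,\bigl(1+O(\lambda)\bigr).
\]
This reproduces the term $-\frac{19}{16}F^2\nu^4$ of the quadratic Stark shift
\cite{Landau}. At a fixed small $\lambda$, the leading-order positions therefore
miss the true ones by a small but fixed fraction of the mean spacing. The
explicit correction \eqref{A01} reduces this fraction to $O(\nu^{-2}\log^7\nu)$.

\section{The bifurcation cascade}\label{sec:cascade}

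We now evaluate \eqref{Psi} for the orbits near the separatrix
$\beta_s=1/16\lambda$. Let $\Psi^\omega_{kl}$ be \eqref{Psi} with an additional
fixed smooth factor $\omega(\beta)$ that is $0$ for $\beta\le1/64\Lambda$ and $1$
for $\beta\ge1/32\Lambda$. This factor removes the end point that belongs to the
uphill orbit. We define
\begin{gather}
 x_*=\sqrt2\,\nu(1-\beta_s),\qquad
 X=\frac{4\sqrt2\,\nu}\lambda\exp\left(-\sqrt2\,\pi\,\frac lk\,a'(1-16\lambda)\right),
 \label{X}\\
 S=\nu\left(\frac{\sqrt2\,k}{3\lambda}-\frac{\pi l\,a(1-16\lambda)}{8\lambda}\right),
 \qquad
 \mathcal I_k(X,x_*)=\int_{-\infty}^{x_*}\gamma(v)^k\,X^{\rmi kv}\,dv .\label{Ik}
\end{gather}
The parameter $x_*$ measures the energy above the saddle, and $S$ is the action
on the separatrix. The integral converges conditionally, because the derivative
of its phase, $k\log(X/|v|)+O(v^{-2})$, tends monotonically to $-\infty$.

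\begin{theorem}\label{thm2}
Fix $N\ge0$, $k\ge1$ and $0<\alpha<\frac17$. Uniformly for
$0<\lambda\le\Lambda$, $x_*\ge-\nu^\alpha$, $1\le l\le\nu^\alpha$ and
$X\le\nu^\alpha$,
\begin{equation}
 \Psi^\omega_{kl}=\frac{(-1)^{k+l}\,\rme^{\rmi S}}{\sqrt2\,\pi\nu}
 \left[\,|M(\beta_s)|^2\,\mathcal I_k(X,x_*)+O(\nu^{7\alpha-1})\right].
\end{equation}
\end{theorem}

\begin{proof}
Substitute $v=\sqrt2\,\nu(\beta-\beta_s)$ and put $V=\nu^{2\alpha}$. Split the
integral with a smooth cut-off that is $1$ for $|v|\le V/2$ and $0$ for
$|v|\ge V$. By \eqref{sep},
$\Phi_0=\sqrt2/3\lambda$ and $\partial_\beta\Phi_0=\sqrt2\log(4\sqrt2/\lambda)$
at $\beta_s$. For $|v|\le V$ we thus have, with errors $O(V^2/\nu)$,
\begin{gather*}
 x\simeq v,\qquad
 \Phi\simeq\frac{\sqrt2\,\nu}{3\lambda}+v\log\frac{4\sqrt2}\lambda,\\
 2\pi\kappa(1-\beta,-\lambda)\simeq-\frac{\pi\nu\,a(1-16\lambda)}{8\lambda}
   -\sqrt2\,\pi\,a'(1-16\lambda)\,v .
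\end{gather*}
The inner part is therefore the stated integral with the same cut-off, up to an
error $O((l+\log\nu)V^3/\nu)=O(\nu^{7\alpha-1})$ in the bracket.

For $v\ge V/2$ both integrands are exponentially small. For $v\le-V/2$ the return
amplitude has modulus $1$ up to an exponentially small error, and the
$v$-derivative of the total phase is
\[
 \sqrt2\,\pi\,[\,k\,a'(\epsilon)-l\,a'(\epsilon_2)]+o(1).
\]
At $v=-V/2$ this equals $k\log(2X/V)+o(1)$, which tends to $-\infty$. The ratio
$a'(\epsilon)/a'(\epsilon_2)$ is increasing, so the derivative stays below $-c$
for all smaller $v$. The $j$th derivative of the phase is $O(V^{1-j})$ for
$j\ge2$, and that of the amplitude is $O(V^{-j})$. Repeated integration by parts
shows that this part is smaller than every power of $\nu^{-1}$. The same argument
applies to the part $v\le-V/2$ of $\mathcal I_k$.
\end{proof}

The integral $\mathcal I_k$ takes the place of the Fresnel integral of
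\cite{BMW}. For large $X$ it has a stationary point at $v\simeq-X$, which is the
closed orbit $(k,l)$. If this point lies well below $x_*$, it contributes the
isolated-orbit term
\begin{equation}\label{iso}
 \sqrt{2\pi X/k}\;\rme^{\rmi\pi/4-\rmi kX} .
\end{equation}
Thus $kX$ is the amount by which the action of the orbit falls short of $S$. The
orbit bifurcates when $x_*=-X$.

At the saddle, where $x_*$ is bounded, \eqref{X} becomes
$X\simeq64\sqrt2\,\nu\,\rme^{-\sqrt2\pi l/k}$. The bifurcations form a geometric
sequence, as in the H\'enon--Heiles system \cite{Brack}. As $X\to0$, however,
integration by parts gives
$\mathcal I_k\sim\gamma(x_*)^kX^{\rmi kx_*}/(\rmi k\log X)$. This is an end-point
term in which the bifurcation leaves no trace. Only the orbits with $X\gtrsim1$,
that is, with
\begin{equation}
 l\lesssim\frac k{\sqrt2\,\pi}\,\log(64\sqrt2\,\nu),
\end{equation}
contribute as separate recurrences. Moreover, at fixed $x_*$ the factor
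$\mathcal I_k$ is asymptotically invariant under $l\to l+1$,
$F\to F\rme^{-4\sqrt2\pi/k}$. The quantum cascade is therefore finite, and it
gains one member whenever the field is reduced by this factor.

At a fixed scaled energy above the saddle we may put $x_*=\infty$. The
substitution $\sigma=\frac12-\rmi v$ turns \eqref{Ik} into a Mellin--Barnes
integral for Meijer's function \cite{DLMF}:
\begin{equation}
 \mathcal I_k(X,\infty)=(2\pi)^{1-k/2}\,Z^{1/2}\,G^{k,0}_{0,k}(Z\,|\,0,\dots,0),
 \qquad Z=\rme^{\rmi k\pi/2}X^k .
\end{equation}
For $k=1$ this is exactly \eqref{iso}, for every $X$. For $k=2$ it is
$\pi XH_0^{(2)}(2X)$. In general, the pole at $\sigma=0$ gives
\[
 |\mathcal I_k(X,\infty)|\sim(2\pi)^{1-k/2}\,
 \frac{X^{k/2}\,|k\log X|^{k-1}}{(k-1)!}\qquad(X\to0).
\]
For $k\ge2$ this is much smaller than \eqref{iso}. The standard amplitude thus
fails for long orbits above the saddle, even though they are far from their
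bifurcations.

\section{Conclusion}

We have extended the closed-orbit quantization of hydrogen in an electric field
through the Stark saddle, and so settled the problem left open in
\cite{BMW,BMWsphere}. The sum \eqref{G} has a proved error bound at every order.
The bound is uniform for all scaled energies below any fixed negative value, and
the sum may be carried arbitrarily far beyond the Heisenberg time. The
corrections enter only through the action series and the short-range matrix
element. The first correction, which is explicit, already brings the error far
below the mean line spacing. Near the separatrix the orbit contributions reduce
to the integral \eqref{Ik}, which cuts the cascade off after logarithmically many
members.

The results are asymptotic, and we have not evaluated the constants. They concern
axially symmetric excitations, and they do not determine widths smaller than the
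stated resolution. The proofs use separability, so that, unlike harmonic
inversion, they do not carry over to magnetic fields. Finally, the limit
$\tilde E\to0$ is not covered. There the barrier top approaches the nucleus, and
Weber's equation is no longer the right normal form.

\end{document}
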